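\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\G{{\Gamma}}
\def\ho{{\mathrm{ho}}}
\def\SO{{\mathrm{SO}}}
\def\Sp{{\mathrm{Sp}}}
\def\bdot{{\bullet}}

\newcommand\im{\operatorname{im}}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\Sym{\operatorname{Sym}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounding Pair Maps of K\"ahler 3-Folds]{Bounding Pair Maps and Torelli Groups of Simply Connected K\"ahler 3-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}


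\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth manifold. Its {\em mapping class group}
$$
\G_M := \pi_0\Diff^+ M
$$
acts on $H_\bdot(M;\Z)$. The kernel of this action is the {\em Torelli group} $T_M$, and we write $S_M$ for its image. If we replace diffeomorphisms by homotopy equivalences and isotopies by homotopies, the kernel becomes the {\em homotopy Torelli group} $\ho T_M$. There is a forgetful homomorphism $T_M\to\ho T_M$.

When $M$ is a surface, Johnson \cite{johnson} obtained a large abelian quotient of $T_M$ from its action on a nilpotent quotient of $\pi_1(M)$. Hain \cite[Thm.~1]{hain} showed that, for a simply connected 3-fold, $\pi_3(M)$ can serve the same purpose.

\begin{bigtheorem}[Hain]
\label{thm:main}
For every simply connected compact K\"ahler 3-fold $M$, the forgetful map and the Johnson homomorphism $\tau_M$ are $S_M$-equivariant surjections
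$$
H_1(T_M;\Q)\twoheadrightarrow H_1(\ho T_M;\Q)\overset{\tau_M}{\twoheadrightarrow}
\Hom\big(H_3(M;\Q),\Sym^2H_2(M;\Q)/\im\Delta\big).
$$
Here $\Delta: H_4(M;\Q)\to\Sym^2H_2(M;\Q)$ is the transpose of the cup product.
\end{bigtheorem}

The definition of $\tau_M$ is recalled in Section~\ref{sec:johnson}. Hain's proof starts from the formality of K\"ahler manifolds \cite{dgms}, which gives an explicit DG Lie algebra model of $M$. He solves for derivations of this model and exponentiates them to self equivalences of the rationalization of $M$. To return to diffeomorphisms, he uses Sullivan's theorem \cite[\S13]{sullivan} that $\G_M$ maps onto an arithmetic subgroup of an algebraic group built from the rational homotopy type.

In this note we give a direct proof. It needs no formality, no algebraic models, no localization of spaces and no algebraic or arithmetic groups. Theorem~\ref{thm:main} is an immediate consequence of the following two integral statements.

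\begin{bigtheorem}
\label{thm:integral}
Suppose that $M$ is a simply connected closed oriented smooth 6-manifold. Denote the kernel of the Hurewicz map $h:\pi_3(M)\to H_3(M;\Z)$ by $K$.
\begin{enumerate}
\item[(i)] For each $a\in H_3(M;\Z)$ and $\kappa\in K$, there is a quotient of two Dehn twists that lies in $T_M$ and acts on $\pi_3(M)$ by
$$
x\mapsto x+\big(a\cdot h(x)\big)\kappa,
$$
where the dot is the intersection pairing.
\item[(ii)] The image of $T_M\to\ho T_M$ has finite index.
\end{enumerate}
\end{bigtheorem}

The idea is that a Dehn twist about a 3-sphere acts as a transvection on $\pi_3(M)$, and not only on $H_3(M)$. If two spheres are homologous, their twists cancel on homology, and on $\pi_3(M)$ they leave behind the difference of the two homotopy classes. This is the 6-dimensional counterpart of a bounding pair map of a surface. It proves (i) using only Whitney's embedding theorem and Poincar\'e duality, and (i) already gives the surjectivity of $\tau_M$ and of the composite in Theorem~\ref{thm:main}.

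Part (ii) gives the first surjection. It comes from a count of bordism classes together with Novikov's uniqueness theorem \cite{novikov} in dimension~6. The same transvection formula reduces that theorem to the $h$-cobordism theorem. We include the reduction, so no surgery obstruction theory is assumed.

The closest earlier work is that of Kreck and Su \cite{kreck-su:2}, who compute $\G_M$ when $H^2(M)$ is generated by a class with non-zero cube and $H_2(M)\cong\Z$. They state the transvection formula on $\pi_3(M)$ for two spheres that meet once, and their generators include twists about spheres that differ by an element of $K$. For their manifolds $K$ is finite, so the target of $\tau_M$ is zero. Hu and Liu \cite{hu-liu} have recently extended this computation to all simply connected 6-manifolds with torsion free homology, using normal 2-types, Wall's splitting theorem, modified surgery and Dehn twists. They find the image of a refinement of the Johnson homomorphism \cite[Thm.~2.1]{hu-liu}, and this implies the surjectivity of $\tau_M$ for those manifolds. The argument here needs no decomposition of $M$ and allows torsion, as Theorem~\ref{thm:main} does.

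Part (ii) is known, as it follows from \cite[\S13]{sullivan}. Counting arguments like the one we use for it appear in \cite[Lem.~A.1]{belegradek-kapovitch} and \cite{kreck-su}, and Kreck, Su and Zhu \cite[\S3]{kreck-su-zhu} use the same bordism group to find the exact index when $M$ has the homology of complex projective 3-space. So the tools are classical. Our contribution is to show that these few suffice for the whole of Theorem~\ref{thm:main}.

\bigskip
\noindent{\bf Conventions:} From now on, $M$ is any simply connected closed oriented smooth 6-manifold. Base points can therefore be ignored. Homology has integer coefficients unless others are shown. By Poincar\'e duality, $\ho T_M$ acts trivially on cohomology as well as on homology.

\section{Review of the Johnson Homomorphism of a 6-Manifold}
\label{sec:johnson}

The following result goes back to Whitehead \cite{whitehead}. We recall the standard proof.

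\begin{proposition}
\label{prop:whitehead}
The Hurewicz map $h:\pi_3(M)\to H_3(M)$ is surjective. The group $\ho T_M$ acts trivially on its kernel $K$, and there is a natural isomorphism\footnote{It takes the Whitehead product of $v,w\in\pi_2(M)=H_2(M)$ to $\pm(v\otimes w+w\otimes v)$. So it agrees, up to a non-zero scalar, with the identification used in \cite{hain}.}
$$
K\otimes\Q\cong\Sym^2H_2(M;\Q)/\im\Delta.
$$
\end{proposition}

\begin{proof}
Surjectivity is part of the Hurewicz theorem. Attach cells of dimension $\ge4$ to $M$ to obtain an Eilenberg--MacLane space $P$ with $\pi_2(P)=H_2(M)$. The pair $(P,M)$ is 3-connected, so $\pi_3(M)\cong\pi_4(P,M)\cong H_4(P,M)$. The homology sequence of the pair now identifies $K$ with the cokernel of $H_4(M)\to H_4(P)$. Each self map of $M$ extends to $P$, and the extension is homotopic to the identity if the map acts trivially on $H_2(M)$. This gives the naturality and shows that $\ho T_M$ acts trivially on $K$. Finally, $H^\bdot(P;\Q)$ is the polynomial ring on $H^2(M;\Q)$, so $H_4(M;\Q)\to H_4(P;\Q)$ is $\Delta$.
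\end{proof}

An element $f$ of $\ho T_M$ thus acts trivially on both $K$ and $\pi_3(M)/K$. So there is a unique $\tau(f)\in\Hom(H_3(M),K)$ such that
$$
f_\ast x=x+\tau(f)\big(h(x)\big)\quad\text{for all }x\in\pi_3(M).
$$
This formula shows that $\tau$ is a homomorphism and that
\begin{equation}
\label{eqn:equivariance}
\tau(\psi f\psi^{-1})=\psi_\ast\circ\tau(f)\circ\psi_\ast^{-1}\quad\text{for all }\psi\in\G_M.
\end{equation}
The {\em Johnson homomorphism} is the induced linear map
$$
\tau_M:H_1(\ho T_M;\Q)\to\Hom\big(H_3(M;\Q),K\otimes\Q\big).
$$

\section{Dehn Twists and Bounding Pair Maps}
\label{sec:twists}

\subsection{Dehn twists}

By Whitney's theorem, every map from $S^n$ to a simply connected $2n$-manifold is homotopic to an embedding when $n\ge3$. (See \cite{whitney} and \cite[Lem.~6]{milnor:killing}.) An embedded 3-sphere in $M$ has trivial normal bundle because $\pi_2(\SO(3))=0$. So each $\alpha\in\pi_3(M)$ is represented by the core $S^3\times\{0\}$ of an embedded tube $S^3\times D^3\subset M$. We take the tube to be oriented compatibly with $M$.

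Regard $S^3$ as the group of unit quaternions. Fix a smooth map $u:D^3\to S^3$ which equals 1 near $\partial D^3$ and for which $D^3/\partial D^3\to S^3$ has degree 1.

\begin{definition}
The {\em Dehn twist} $t_\alpha$ is the diffeomorphism of $M$ that is given on the tube by
$$
t_\alpha(q,y)=(u(y)q,y)
$$
and is the identity elsewhere.
\end{definition}

The notation suppresses the choice of tube; any choice will do. For $\alpha,x\in\pi_3(M)$, set $\langle\alpha,x\rangle=h(\alpha)\cdot h(x)$. This is a skew symmetric form. The next lemma is the Picard--Lefschetz formula for $\pi_3$; compare \cite[\S2]{kreck-su:2}.

\begin{lemma}
\label{lem:twist}
The twist $t_\alpha$ acts trivially on $H_j(M)$ when $j\neq3$. It acts on $\pi_3(M)$ by
$$
x\mapsto x+\langle\alpha,x\rangle\alpha.
$$
\end{lemma}

\begin{proof}
By general position, 2-cycles can be moved off the tube, so $t_\alpha$ acts trivially on $H_2(M)$. It preserves the orientation, so it also acts trivially on $H_6(M)$ and on $H_4(M)\cong\Hom(H_2(M),\Z)$. The groups $H_1(M)$ and $H_5(M)$ vanish.

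Represent $x$ by a map $\xi:S^3\to M$ that is transverse to the core. After a homotopy, the preimage of the tube is a disjoint union of disks, one for each intersection point, and $\xi$ maps each of them diffeomorphically onto a fiber $\{q\}\times D^3$. The maps $t_\alpha\circ\xi$ and $\xi$ agree outside these disks. Their difference in $\pi_3(M)$ is therefore the sum, over the disks, of the spheres formed by gluing their two restrictions along the boundary. For the fiber over $q$, this sphere is formed from
$$
y\mapsto(u(y)q,y)\quad\text{and}\quad y\mapsto(q,y).
$$
It lies in the tube and projects to the core with degree 1. So each disk contributes $\pm\alpha$, the sign being that of the intersection point. These signs add up to $\langle\alpha,x\rangle$.
\end{proof}

\subsection{Bounding pair maps}

These are the diffeomorphisms $t_\beta t_\alpha^{-1}$ with $h(\alpha)=h(\beta)$. We do not ask the two spheres to be disjoint.

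\begin{proof}[Proof of Theorem~\ref{thm:integral}(i)]
Choose $\alpha\in\pi_3(M)$ with $h(\alpha)=a$ and set
$$
\varphi=t_{\alpha+\kappa}\,t_\alpha^{-1}.
$$
Since $\langle\alpha,\alpha\rangle=0$ and $h(\kappa)=0$, Lemma~\ref{lem:twist} gives
$$
\varphi_\ast x=x-\langle\alpha,x\rangle\alpha+\langle\alpha,x\rangle(\alpha+\kappa)=x+\big(a\cdot h(x)\big)\kappa.
$$
Applying the surjection $h$ shows that $\varphi$ acts trivially on $H_3(M)$. It acts trivially on the other homology groups by the lemma, so $\varphi\in T_M$.
\end{proof}

\section{Homotopy Equivalences and Diffeomorphisms}
\label{sec:index}

Denote the stable normal bundle of a compact manifold $N$ by $\nu_N$. A {\em normal map} is a map $f:N\to M$ together with an isomorphism $\nu_N\cong f^\ast\nu_M$. This isomorphism orients $N$. Let $\Omega$ be the bordism group of normal maps from closed 6-manifolds to $M$.

\subsection{Counting bordism classes}

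We will use the following case of Novikov's theorem \cite{novikov}. It is proved in Section~\ref{sec:regluing}.

\begin{proposition}[Novikov]
\label{prop:novikov}
Suppose that $f_0:N_0\to M$ and $f_1:N_1\to M$ are normal maps with the same class in $\Omega$. If both are homotopy equivalences, then there is a diffeomorphism $\varphi:N_0\to N_1$ with $f_1\circ\varphi\simeq f_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(ii)]
The only non-zero homotopy groups of $B\SO$ in degrees $\le7$ are $\pi_2=\Z/2$ and $\pi_4=\Z$, and the Pontryagin class $p_1$ is non-zero on the latter. So the homotopy fiber of $p_1:B\SO\to K(\Z,4)$ has finite homotopy groups in degrees $\le6$. By obstruction theory, only finitely many stable oriented bundles over $M$ have the same $p_1$ as $\nu_M$. The group $\ho T_M$ permutes them, so the stabilizer $G$ of $\nu_M$ has finite index. For each $f\in G$, choose an oriented isomorphism $\nu_M\cong f^\ast\nu_M$. This makes $f$ a normal map of degree 1.

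Let $X$ be the Thom space of the normal bundle of $M$ in $\R^{6+k}$, where $k$ is large. The Pontryagin--Thom construction \cite[Ch.~II]{stong} identifies the degree $\Omega\to\Z$ with the Hurewicz map
$$
\pi_{6+k}(X)\to H_{6+k}(X)\cong H_6(M).
$$
By Serre's theorem \cite[Thm.~18.3]{milnor-stasheff}, the Hurewicz map of a $(k-1)$-connected finite complex, such as $X$, has finite kernel in degrees $<2k-1$. So the elements of $G$ fall into finitely many classes in $\Omega$.

If $f_0,f_1\in G$ have the same class, then $f_1^{-1}f_0$ is represented by a diffeomorphism by Proposition~\ref{prop:novikov}. This diffeomorphism acts trivially on homology, so it lies in $T_M$. Thus finitely many cosets of the image of $T_M$ cover $G$, and hence finitely many cover $\ho T_M$.
\end{proof}

\subsection{Regluing a bordism}
\label{sec:regluing}

To prove Proposition~\ref{prop:novikov}, we cut a bordism along its middle level and reglue it by Dehn twists. This is a geometric use of Wall's description of odd dimensional surgery by pairs of Lagrangians \cite[Ch.~6]{wall:book}. We need three basic facts about a compact 7-manifold $W$ with boundary $N_0\sqcup N_1$.
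\begin{enumerate}
\item[(A)] {\em Surgery below the middle dimension} \cite[Thm.~1.2]{wall:book}. A normal map $W\to M$ can be made 3-connected by surgeries on spheres of dimension $\le2$ in the interior of $W$.
\item[(B)] {\em Handle trading} \cite{wall:connectivity}. If $(W,N_0)$ is 2-connected, then the handles of index $j=0,1,2$ can be removed in turn from a handle decomposition of $W$ on $N_0$, at the cost of new handles of index $j+2$.
\item[(C)] {\em The $h$-cobordism theorem} \cite[Thm.~9.1]{milnor:hcob}. If $W$, $N_0$ and $N_1$ are simply connected and $H_\bdot(W,N_0)=0$, then $W$ is diffeomorphic to $N_0\times[0,1]$ relative to $N_0$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:novikov}]
Let $F:W\to M$ be a normal bordism from $f_0$ to $f_1$. By (A), we may assume that $W$ is simply connected and that $F$ is an isomorphism on $\pi_2$. Both pairs $(W,N_i)$ are then 2-connected. Applying (B) from each end leaves only handles of index 3 and 4. The level $V$ between them cuts $W$ into two pieces $W_0$ and $W_1$, where $W_i$ is obtained from $N_i\times[0,1]$ by attaching $r_i$ handles of index 3.

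The attaching 2-spheres of these handles are null homotopic in $W$, and therefore in $N_i$, as $F|_{N_i}$ is a homotopy equivalence. By general position they are unknotted and unlinked, and their framings are standard because $\pi_2(\SO(4))=0$. Consequently
$$
V\cong N_i\,\#\,r_i(S^3\times S^3),
$$
and the belt spheres of the handles of $W_i$ are the spheres $\{\ast\}\times S^3$. In particular, $r_0=r_1=:r$ and $H_3(V)\cong H_3(M)\oplus\Z^{2r}$.

Set $g=F|_V$ and $H=\ker\{g_\ast:H_3(V)\to H_3(M)\}$. Since $g$ is bordant to $f_0$, it has degree 1 for a suitable orientation of $V$. Poincar\'e duality then splits $H_3(V)$ as the orthogonal sum of $H$ and a copy of $H_3(M)$. So $H$ is a unimodular symplectic lattice of rank $2r$. The belt spheres of $W_i$ bound disks in $W$, so they span a Lagrangian direct summand $L_i$ of $H$. As a basis of $L_i$ extends to a symplectic basis of $H$, there is a $\sigma\in\Sp(H)$ with
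\begin{equation}
\label{eqn:complement}
H=\sigma(L_0)\oplus L_1.
\end{equation}

We claim that $\sigma$ is induced by a diffeomorphism $\psi$ of $V$ with $g\circ\psi\simeq g$. The group $\Sp(H)$ is generated by the transvections $z\mapsto z+(a\cdot z)a$ with $a\in H$ \cite[\S6.1]{farb-margalit}, so it is enough to realize these. Up to homotopy, $W$ is obtained from $V$ by attaching 4-cells, so $g$ is an isomorphism on $H_2$. It is also surjective on $H_3$. Regarding $g$ as an inclusion, we obtain from the relative Hurewicz theorem a surjection
$$
\pi_4(M,V)\cong H_4(M,V)\to H.
$$
So $a$ is the homology class of some $\alpha\in\pi_3(V)$ with $g_\ast\alpha=0$. By Lemma~\ref{lem:twist}, applied to $V$, the twist $t_\alpha$ induces the required transvection. Since $g_\ast\alpha=0$, the map $g$ is homotopic to a map $g'$ that is constant on the tube of $\alpha$. Then $g'\circ t_\alpha=g'$, which proves the claim.

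Now form the simply connected manifold $W'=W_0\cup_\psi W_1$. Since $g\circ\psi\simeq g$, the maps $f_0$ and $f_1$ still extend to a map $F':W'\to M$. The handle chain complex of $(W',N_0)$ is $\Z^r\to\Z^r$, in degrees 4 and 3, and its differential is the intersection pairing between $L_1$ and $\sigma(L_0)$. This pairing is unimodular by (\ref{eqn:complement}), so $H_\bdot(W',N_0)=0$. By (C), $W'\cong N_0\times[0,1]$. The far end of this product gives a diffeomorphism $\varphi:N_0\to N_1$, and $F'$ is a homotopy from $f_0$ to $f_1\circ\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The group $\G_M$ acts on $T_M$ and $\ho T_M$ by conjugation. Its subgroup $T_M$ acts by inner automorphisms, so the actions on $H_1$ factor through $S_M$. The forgetful map commutes with conjugation, and $\tau_M$ is equivariant by (\ref{eqn:equivariance}).

By Theorem~\ref{thm:integral}(ii), each element of $\ho T_M$ has a positive power in the image of $T_M$. So $H_1(T_M;\Q)\to H_1(\ho T_M;\Q)$ is surjective.

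By Theorem~\ref{thm:integral}(i), the image of $\tau_M$ contains the map $z\mapsto(a\cdot z)\kappa$ for all $a\in H_3(M)$ and $\kappa\in K$. Since the intersection pairing on $H_3(M;\Q)$ is non-degenerate, these maps span $\Hom(H_3(M;\Q),K\otimes\Q)$. By Proposition~\ref{prop:whitehead}, this is the target in Theorem~\ref{thm:main}. \qed

\begin{remark}
In \cite[\S5]{hain}, the notation $\ho T_M$ is also used for the group of self equivalences that act trivially on {\em rational} cohomology. The theorem holds with this reading too. The automorphisms of a finitely generated abelian group that are trivial modulo torsion form a finite group, so the larger group contains ours with finite index. Thus Theorem~\ref{thm:integral}(ii) remains true. The map $\tau_M$ is defined by the same formula on $\pi_3(M)\otimes\Q$, and the proof above is unchanged.
\end{remark}

\end{document}
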